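\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The Number of Stable Matchings with Common Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the stable matchings in the standard random utility model of correlated preferences. Each of $n$ men and $n$ women has a public rating, and the utility of a match is a smooth increasing function of the partner's rating and of an independent private score. We prove that with high probability there are $\exp((\kappa\Theta+o(1))n^{1/3})$ stable matchings, where $\kappa$ is a universal constant and $\Theta$ is an explicit integral of the utility functions. Nevertheless only $n^{2/3+o(1)}$ people have more than one stable partner, and away from the two ends of the rating scale only order $n^{1/3}$ do. We also show that all stable matchings have the same local limit, and we identify it.
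\end{abstract}

\section{Introduction}

Consider $n$ men and $n$ women, each holding a strict ranking of the other side. A perfect matching is stable when no man and woman would both leave their partners for each other. Gale and Shapley \cite{GS} proved that a stable matching always exists. There may be many, and their number measures how much of the outcome is left for a clearinghouse to decide.

\subsection{Number of Matchings}

The largest possible number of stable matchings is exponential in $n$ \cite{IL,KOW,KWY}. For typical preferences there are two basic questions.
\begin{itemize}
\item How many stable matchings are there?
\item How many people have more than one stable partner?
\end{itemize}

For independent uniform rankings the expected number of stable matchings is asymptotic to $e^{-1}n\log n$ \cite{P89}, and this order is attained with probability bounded away from zero \cite{LP}. A typical person has order $\log n$ stable partners \cite{KMP}. In contrast, Roth and Peranson \cite{RP} found that nearly every participant in the medical residency match has only one. This phenomenon has been proved for markets with short lists \cite{IM} and for uniform markets with unequal sides \cite{AKL}.

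Real rankings are correlated. Hoffman, Levy and Mossel \cite{HLM} studied Mallows rankings with a fixed parameter and proved that the number of stable matchings is then exponential in $n$. They asked how far apart in rank partners can be, how much the two extreme stable matchings differ, and what happens in other models of correlation. Wang \cite{Wang} bounded the rank gap in their model by $O(\log n)$. That model is very strongly correlated. A typical person is ranked within a bounded distance of the consensus, and the proof in \cite{HLM} cuts the market into blocks of typically bounded size.

In this paper we study the model of Lee \cite{Lee}, in which utility combines a common value with an idiosyncratic one. Here two people typically disagree about a rank by order $n$. Lee proved that most people get nearly the same utility in all stable matchings. Agarwal and Cole \cite{AC} sharpened the error to $O((\log n/n)^{1/3})$ for all but the lowest rated people, and bounded the expected number of stable pairs by $O(n\log n)$. (See \cite{GMM} for stable pairs in other correlated models.) These results concern utilities and settle neither question above. Indeed, uniform rankings also give most people nearly the same utility in all stable matchings. We answer both questions for Lee's model with arbitrary smooth utilities, complete lists and equal sides.

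\subsection{Notation}

Every person has a \textbf{rating} and gives a \textbf{score} to every member of the other side. All ratings and scores are independent and uniform on $[0,1]$. A man who gives score $s$ to a woman of rating $r$ has utility $U(r,s)$ for her. Women use a function $V$ in the same way. We assume that $U,V\in C^1([0,1]^2)$ have strictly positive partial derivatives, and we set
\[
\theta(r)=\frac{\partial_1U(r,1)\,\partial_1V(r,1)}{\partial_2U(r,1)\,\partial_2V(r,1)},\qquad
\Theta=\int_0^1\theta(r)^{1/3}\,dr .
\]
We write $S_n$ for the number of stable matchings, and $M^+$ and $M^-$ for the man-optimal and woman-optimal ones. Throughout,
\[
L=n^{1/3},\qquad N=n^{2/3},\qquad h=\sqrt{\log n},\qquad \ell=\log^2n .
\]
Positive constants $c,C$ may depend on $U$ and $V$ and may change from line to line. An event holds \textbf{w.o.p.} if it fails with probability $O(n^{-A})$ for every $A$. We always take $n$ large.

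The \textbf{position} of a person is $L$ times their rating. Man $i$ has position $\xi_i$ and woman $j$ has position $\eta_j$. A woman is a \textbf{middle} woman if her position lies in $[\ell,L-\ell]$.

Let $\bar U(r)=U(r,1)$, extended linearly to $r<0$ so as to be $C^1$. The \textbf{value} of woman $j$ to man $i$ is $u_{ij}=L\,\bar U^{-1}(\text{his utility for her})$. It is the position at which a woman with a perfect score would be equally good. The value $v_{ij}$ of man $i$ to woman $j$ is defined in the same way from $V$.

Given the positions, all values are independent. Let $f(\eta_j,\cdot)$ and $g(\xi_i,\cdot)$ be the densities of $u_{ij}$ and $v_{ij}$, and put $p(\eta_j,u)=\P(u_{ij}>u)$ and $q(\xi_i,v)=\P(v_{ij}>v)$. The change of variables formula gives the only two properties of $U$ and $V$ that we use.
\begin{enumerate}
\item[(D1)] The density $f(\eta,\cdot)$ lies between $c/L$ and $C/L$ on an interval $[e(\eta),\eta]$ and vanishes elsewhere. The function $e$ is $C$-Lipschitz. The same holds for $g$.
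\item[(D2)] $Nf(\eta,u)g(\xi,v)=\theta(s/L)+o(1)$, uniformly when $u<\eta$, $v<\xi$, and all four numbers are within $\ell$ of some $s\in[0,L]$.
\end{enumerate}

A \textbf{couple} of a matching is recorded as $z=(\xi,u,\eta,v)$. Here $\xi$ and $\eta$ are the positions of the man and the woman, $u$ is her value to him, and $v$ is his value to her. Thus $z$ lies in $\cH=\{u\le\eta,\ v\le\xi\}$. The \textbf{losses} and the \textbf{displacement} of the couple are
\[
x=\xi-u,\qquad y=\eta-v,\qquad d=\eta-\xi\in[-x,y].
\]
Its \textbf{size} is $\|z\|=\max(x,y)$, which bounds $|x|$, $|y|$ and $|d|$. The \textbf{configuration} $Z=Z(M)$ of a matching is the list of its couples, indexed by the women.

For an integer $s\in[0,L]$ put $\gamma=\theta(s/L)^{1/3}$. The \textbf{view} of $Z$ from $s$ is the measure that gives mass $\gamma/N$ to each of the points $\gamma\,(z-(s,s,s,s))$, $z\in Z$. Passing to these coordinates replaces $N$ by $N/\gamma$ and $\theta(s/L)$ by $1$. When we use them we keep writing $N$. We fix a metric for vague convergence of measures on $\R^4$.

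\subsection{Statement of Main Results}

\begin{thm}\label{thm:count}
There is a constant $0<\kappa<\infty$, not depending on $U$ or $V$, such that
\[
\frac{\log S_n}{n^{1/3}}\longrightarrow\kappa\,\Theta\qquad\text{in probability.}
\]
\end{thm}

For $U=V=\lambda r+(1-\lambda)s$ we have $\Theta=(\lambda/(1-\lambda))^{2/3}$. So any fixed weight $\lambda\in(0,1)$ on the common value raises the count from polynomial to stretched exponential. Its effect on individuals goes in the opposite direction.

\begin{thm}\label{thm:core}
With probability tending to $1$, the number of women with more than one stable partner lies between $c\,n^{2/3}$ and $C\,n^{2/3}\log^2n$. The number of middle women with more than one stable partner, divided by $n^{1/3}$, converges in probability to $\kappa'\Theta$, where $0<\kappa'<\infty$ does not depend on $U$ or $V$. The same holds for the men.
\end{thm}

Both constants come from the equation
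\begin{equation}\label{eq:phi}
\phi(x)=\exp\Bigl(-\frac12\int_\R (x+y)_+^2\,\phi(y)\,dy\Bigr),\qquad x\in\R .
\end{equation}

\begin{thm}\label{thm:local}
Equation \eqref{eq:phi} has exactly one measurable solution $\phi\colon\R\to[0,1]$. Let $\mu$ be the measure on $\cH$ with density $\phi(\xi-u)\phi(\eta-v)$. There is a sequence $\eps_n\to0$ such that, with probability at least $1-n^{-10}$, the view of every stable matching from every integer $s\in[\ell/4,L-\ell/4]$ is within $\eps_n$ of $\mu$.
\end{thm}

In particular, partners differ in public rank by order $n^{2/3}$, with a limit law that does not depend on the side that proposes. This answers the first two questions of \cite{HLM} in the present model. To define the constants, let
\begin{equation}\label{eq:Q}
Q(z,z')=(\xi-v')_+\int_{-\infty}^{u\wedge\eta'}\frac{\phi(\xi-a)}{\phi(\xi-u)}\,da ,
\end{equation}
\[
\alpha_k=\frac1k\int_{\eta_1\in[0,1]}Q(z_1,z_2)Q(z_2,z_3)\cdots Q(z_k,z_1)\,\mu(dz_1)\cdots\mu(dz_k).
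\]
Then
\begin{equation}\label{eq:kappa}
\kappa=\log 2\sum_{k\ge2}\alpha_k,\qquad \kappa'=\sum_{k\ge2}k\alpha_k .
\end{equation}

The exponent $1/3$ has a simple explanation. Suppose that a man leaves his partner for the next woman who will have him, that her partner does the same, and so on. Each step chooses among about $N$ women, so the sequence closes up quickly with probability of order $1/N$. This gives about $n/N=n^{1/3}$ short cycles, which can be switched independently. The difficulty is to show that nothing else contributes. We prove that the sequence drifts down the rating scale, so that it rarely closes up late. It then collects at the bottom, where a separate argument is needed.

In Section \ref{sec:chain} we express counts of stable matchings through a Markov chain. Section \ref{sec:apriori} contains a priori bounds on losses, and in Section \ref{sec:local} we prove Theorem \ref{thm:local}. In Section \ref{sec:middle} we establish the drift and count the cycles in the middle. Section \ref{sec:ends} treats the two ends. We deduce Theorems \ref{thm:count} and \ref{thm:core} in Section \ref{sec:main}.

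\section{Rotations and a Markov chain}\label{sec:chain}

In this section we derive identities that use only the independence of the values.

Let $M$ be stable and let $w$ be a woman. Among the women who prefer the partner of $w$ to their own, let $\pi(w)$ be the one he likes best. Put $\pi(w)=\dagger$ if there is none. A cycle of $\pi$, together with its couples, is a \textbf{rotation exposed at $M$}. \textbf{Eliminating} it moves the partner of each $w$ in the cycle to $\pi(w)$. The result is a stable matching that is better for the women. The length $|\rho|$ of a rotation $\rho$ is its number of women. We use the following structure theorem.

\begin{thm*}[\cite{IL,GI}]
There are at most $n^2$ rotations, and they carry a partial order with the following properties. Sending $M$ to the set of rotations eliminated on the way from $M^+$ to $M$ is a bijection from stable matchings to down-sets. The rotations exposed at $M$ are the minimal elements of the complement of this down-set. If a woman $w$ has $n_w$ stable partners, then the rotations containing her form a chain with $n_w-1$ elements.
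\end{thm*}

Thus sending $M$ to its set of exposed rotations is a bijection onto the antichains. The empty antichain corresponds to $M^-$. We write $M_\rho$ for the stable matching at which $\rho$ is the only exposed rotation.

Fix a matching $M$, and condition on $Z(M)$ and on the stability of $M$. The values of the unmatched pairs are then independent from pair to pair, each pair being conditioned not to block. Hence the choices $\pi(w)$ are independent, with a law $\P_Z$ that depends only on $Z$. Put
\[
K(w,w')=\P_Z(\pi(w)=w').
\]
This is the transition matrix of a Markov chain killed at $\dagger$, and $K(w,w)=0$. Writing $\langle\Psi\rangle=\E\sum_{M\text{ stable}}\Psi$, we have for every $\Psi\ge0$ that
\begin{equation}\label{eq:resample}
\bigl\langle\Psi(Z,\pi)\bigr\rangle=\bigl\langle\E_Z\Psi(Z,\pi)\bigr\rangle .
\end{equation}
This conditioning underlies Knuth's integral formula \cite{Knuth,P89}. Chin and Michelen \cite{CM} used it to find short cycles in the roommates problem. We combine it with the relation between random maps and loop-erased walks that lies behind Wilson's algorithm \cite{Wilson}.

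For a set $W$ of women let $D_W=\P_Z(\text{every cycle of $\pi$ meets }W)$. Run the chain from $w$ until it returns to $w$. For $\chi\ge0$, let $e_w(\chi)$ be the expectation of $\chi(k)$, where $k$ is the length of the loop erasure of this excursion. A chain that never returns contributes zero. Let $\Gamma_w(b)$ be the expected number of visits to $b$ by the chain started at $b$ and stopped at $w$.

\begin{lemma}\label{lem:green}
For distinct women $w,b$, every set $\cC$ of configurations and every $\Psi\ge0$,
\begin{gather}
\E\sum_{\rho\ni w}\chi(|\rho|)\one[Z(M_\rho)\in\cC]=\bigl\langle\one_\cC\,D_w\,e_w(\chi)\bigr\rangle,\label{eq:g1}\\
\bigl\langle D_w\Psi(Z)\bigr\rangle=\E\Bigl[\Psi(Z(M^-))+\sum_{\rho\ni w}\Psi(Z(M_\rho))\Bigr],\label{eq:g2}\\
\bigl\langle D_w\Gamma_w(b)\bigr\rangle\le n^2,\label{eq:g3}
\end{gather}
where terms with $D_w=0$ are omitted.
\end{lemma}

\begin{proof}
Inclusion-exclusion over families of disjoint cycles shows that $D_W$ is the determinant of $\mathrm{Id}-K$ restricted to the complement of $W$. If $D_W>0$, then by Cramer's rule $D_{W\cup\{b\}}/D_W$ is the expected number of visits to $b$ by the chain started at $b$ and stopped on $W$.

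Let $\rho=(w_1,\dots,w_k)$ be a cycle with $w_1=w$, and let $K(\rho)$ be the product of its transition probabilities. The probability that it is the only cycle of $\pi$ equals $K(\rho)D_\rho$. This is at most $D_w$, and if $D_w>0$ it equals
\[
D_w\cdot K(\rho)\prod_{m=2}^k\frac{D_{\{w_1,\dots,w_m\}}}{D_{\{w_1,\dots,w_{m-1}\}}}.
\]
Decomposing an excursion at its last visits to $w_2,\dots,w_k$ shows that the factor multiplying $D_w$ is the probability that the loop erasure is $\rho$. Now \eqref{eq:g1} follows from \eqref{eq:resample}.

An antichain contains at most one rotation through any given woman. So the stable matchings all of whose exposed rotations contain $w$ are $M^-$ and the $M_\rho$ with $\rho\ni w$. This gives \eqref{eq:g2}. Likewise $\langle D_{\{w,b\}}\rangle\le\E\,n_wn_b\le n^2$, which gives \eqref{eq:g3}.
\end{proof}

\begin{lemma}\label{lem:few}
Let $B$ be a set of women determined by the positions. Suppose that for every $Z\in\cC$, and given any values of $\pi$ outside $B$, the expected number of cycles of $\pi$ meeting $B$ is at most $m$. Then
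\[
\E\,\#\{M\text{ stable}: Z(M)\in\cC,\text{ every exposed rotation meets }B\}\le2(n^2+1)^{2m}.
\]
\end{lemma}

\begin{proof}
Whether every cycle meets $B$ is determined by $\pi$ outside $B$. Given that this happens, there are at most $2m$ cycles with probability at least $1/2$. By \eqref{eq:resample}, the left side is at most twice the expected number of antichains with at most $2m$ elements.
\end{proof}

\section{A priori bounds}\label{sec:apriori}

In this section we show that losses have light tails in all stable matchings. By the Chernoff bound the following holds w.o.p., and in this section and the next we condition on positions that satisfy it.
\begin{enumerate}
\item[(T1)] For every $t\in[0,L]$, the number of men with position above $t$ is within $N^{4/5}$ of $N(L-t)$. The same holds for the women.
\end{enumerate}
It follows that in any matching, for $0\le a\le t\le L$,
\begin{equation}\label{eq:count}
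\#\{z\in Z:\eta>a,\ \xi\le t\}\ge N(t-a)-2N^{4/5},
\end{equation}
and likewise with the sexes exchanged. By (D1) and the Chernoff bound, the following also holds w.o.p.
\begin{enumerate}
\item[(E)] For every woman $j$, unit interval $J$ and $t\ge1$, at most $CLt$ men $i$ with $\xi_i\in J$ have $u_{ij}>\eta_j-t$.
\end{enumerate}

We run the Gale-Shapley algorithm in continuous time. Every man has a level, initially $L$. The free man with the smallest index lowers his level at unit speed. When the level of man $i$ reaches $u_{ij}$ he proposes to $j$, and $v_{ij}$ is revealed. The process ends at $M^+$, and the final level $u_i$ of man $i$ is the value of his partner.

A \textbf{type} is a set of quadruples $(i,j,u,v)$. The compensator of the number of proposals of a given type is continuous. We call its final value the \textbf{hazard} of the type. It equals
\[
\sum_{i,j}\int_{u_i\vee u_{ij}}^{\eta_j}\frac{f(\eta_j,u)}{1-p(\eta_j,u)}\int g(\xi_i,v)\,\one[(i,j,u,v)\text{ has the type}]\,dv\,du ,
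\]
where an integral over an empty range is zero. Meyer's theorem \cite{Meyer,BN} states that finitely many counting processes with continuous compensators and no common jumps are independent unit rate Poisson processes run at their compensators, on an enlarged probability space. We use the following consequence.

\begin{lemma}\label{lem:clock}
To any finite family of disjoint types one can attach independent standard exponential variables, called \textbf{clocks}, so that a proposal of a given type is made if and only if its clock is at most its hazard.
\end{lemma}

The next proof adapts the counting argument of Agarwal and Cole \cite{AC}.

\begin{lemma}\label{lem:tail}
The following hold w.o.p.\ for each sex. Nobody with position at least $h$ has loss at least $h$ in any stable matching. For every integer $1\le t\le h$ and unit interval $J\subset[t,L]$, at most $CNe^{-3t}$ people with position in $J$ have loss at least $t$ in some stable matching.
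\end{lemma}

\begin{proof}
By symmetry it suffices to treat the women in $M^+$. We may assume that $t\le h$ is larger than a constant. For $\eta_j\ge t$, let type $j$ consist of the proposals to $j$ with $v_{ij}>\eta_j-t$. If her loss is at least $t$, no such proposal is made.

By \eqref{eq:count}, at least $Nt/5$ men with $\xi_i>\eta_j-t/2$ have partners with position at most $\eta_j-t/4$. These men have $u_i<\eta_j-t/4$. By (E) with a small fixed $\eps$, at most $Nt/10$ men have $u_{ij}>\eta_j-\eps t$. Each remaining man contributes at least $(c\eps t/L)(ct/L)$ to the hazard, which is therefore at least $ct^3$.

So a woman with loss at least $t$ has a clock exceeding $ct^3$. For $t=h$ this happens to nobody w.o.p. The second claim follows from the Chernoff bound, since $Ne^{-3t}\ge N^{1/2}$.
\end{proof}

Call a configuration \textbf{tame} if it satisfies (T1) and the following two conditions.
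\begin{enumerate}
\item[(T2)] Everybody with position at least $h$ has loss less than $h$.
\item[(T3)] For every unit interval $J\subset[3h,L]$, the sum of $e^{\|z\|}$ over couples with $\xi\in J$ or $\eta\in J$ is at most $CN$.
\end{enumerate}

\begin{lemma}\label{lem:tame}
W.o.p.\ every stable matching is tame. Moreover, with $T=L^{2/3}$, w.o.p.\ every stable matching has at most $L^{3/4}$ women with $v<-T$ or at most $L^{3/4}$ men with $u<-T$.
\end{lemma}

\begin{proof}
Condition (T2) is in Lemma \ref{lem:tail}. A couple counted in (T3) has size less than $h$. If its size is in $[t,t+1)$, then both members lie within $t+1$ of $J$ and one has loss at least $t$. There are at most $C(t+1)Ne^{-3t}$ such couples, which gives (T3).

Let $k=\lceil L^{3/4}\rceil$. Any pair has $u_{ij},v_{ij}\ge-T$ with probability at least $cT^2/N$. So some $k$ men and $k$ women contain no such pair with probability at most $n^{2k}\exp(-ck^2T^2/N)$. This is negligible because $kT^2/N\ge L^{1/12}$. Such a pair would block any matching that violates the last claim.
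\end{proof}

\section{The local limit}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. We show that every limit of views solves a fixed point equation of cavity type, and that this equation has only one solution.

Call a measure $\nu$ on $\cH$ \textbf{admissible} if it has the following properties.
\begin{enumerate}[(a)]
\item The marginals of $\xi$ and of $\eta$ are Lebesgue measure.
\item The integral of $(1+\|z\|)^{10}$ over $\{\xi\in J\text{ or }\eta\in J\}$ is bounded uniformly over unit intervals $J$.
\item $\nu\{\xi\le t<\eta\}=\nu\{\eta\le t<\xi\}$ for all $t$.
\end{enumerate}
Any sequence of views of tame configurations from points of $[\ell/4,L-\ell/4]$, with $n\to\infty$, has a convergent subsequence with an admissible limit. Indeed (T1) gives (a) and (c), while (T2) and (T3) give (b) and prevent mass from escaping.

For a function $G\ge0$ of a position and a value, define
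\[
\cA G(\xi,u)=\iint_{\eta>u,\ v<\xi}G(\eta,v)\,d\eta\,dv,\qquad
\cT G(\xi,u)=\exp\Bigl(-\int_u^\infty\cA G(\xi,a)\,da\Bigr).
\]
The operator $\cT$ reverses order, and
\begin{equation}\label{eq:dT}
\partial_u\cT G=\cT G\cdot\cA G .
\end{equation}
Given an admissible $\nu$, let $F(\xi,\cdot)$ be the conditional distribution function of $u$ given $\xi$. Let $G(\eta,\cdot)$ be that of $v$ given $\eta$. By Fubini's theorem,
\begin{equation}\label{eq:Tnu}
\cT G(\xi,u)=\exp\Bigl(-\int(\eta'-u)_+(\xi-v')_+\,\nu(dz')\Bigr),
\end{equation}
and symmetrically for $\cT F$. We call $\nu$ an \textbf{equilibrium} if $F=\cT G$, $G=\cT F$, and $\nu$ has density $F(\xi,u)G(\eta,v)$ on $\cH$.

Without (c), equilibria would not be unique, because one could add a constant to all men's losses and subtract it from all women's. The first half of the next proof is a continuum form of the classical argument that all stable matchings match the same people \cite{GI}.

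\begin{prop}\label{prop:unique}
There is at most one equilibrium.
\end{prop}

\begin{proof}
Consider the class of equilibria that satisfy (b) with a given constant, and suppose it is nonempty. It is invariant under the translations $z\mapsto z+(t,t,t,t)$. By (b) and \eqref{eq:Tnu} it is compact, and $F$ and $G$ depend continuously on $\nu$ for locally uniform convergence.

Let $F^*,F_*,G^*,G_*$ be the pointwise suprema and infima of $F$ and $G$ over the class. They are continuous, positive and translation invariant. Each $F$ is nonincreasing in $\xi$, so (b) gives $F^*(\xi,u)\le C(\xi-u)^{-10}$ for $\xi-u\ge2$. The same holds for $G^*$. Since $\cT$ reverses order,
\[
F^*\le\cT G_*,\qquad G_*\ge\cT F^* .
\]
Consider the measure with density $F^*G_*$ on $\cH$. By \eqref{eq:dT}, its marginals in $\xi$ and $\eta$ have densities
\[
\int F^*\,\cA G_*\,du\le\int\partial_u\cT G_*\,du\le1,\qquad
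\int G_*\,\cA F^*\,dv\ge\int\partial_v\cT F^*\,dv=1 .
\]
By translation invariance these two densities are equal. Hence $F^*=\cT G_*$.

Fix $R$, and choose a member of the class with $F(R,-R)=F^*(R,-R)$. It has $G\ge G_*$ and $\cT G(R,-R)=\cT G_*(R,-R)$. Therefore $G=G_*$ on $\{\eta>-R,\ v<R\}$. Letting $R\to\infty$ and using compactness, we find that $(F^*,G_*)$ is itself an equilibrium. By symmetry so is $(F_*,G^*)$.

In a translation invariant equilibrium, the density of $(d,x,y)$ depends only on $(x,y)$ in the region $-x<d<y$. So the mean of $d$ is half the mean of $y-x$. Condition (c) says that the mean of $d$ is zero. Hence men and women have the same mean loss. Writing $m(F)$ for the mean loss under $F$, which is increasing in $F$, we get
\[
m(F^*)=m(G_*)\le m(G^*)=m(F_*)\le m(F^*).
\]
Thus $F^*=F_*$ and $G^*=G_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We begin with $M^+$, and work in the coordinates of the view from $s$. Fix $R$ and a cube $J_1\times J_2\times J_3\times J_4\subset[-R,R]^4$ of side $\beta$. For each woman $j$ with $\eta_j\in J_3$ we define two types of proposal to her.
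\begin{itemize}
\item The first has $(\xi_i,u_{ij},v_{ij})\in J_1\times J_2\times J_4$.
\item The second has $\xi_i\le R$, $u_{ij}>-R$ and $v_{ij}>\sup J_4$.
\end{itemize}
If her couple lies in the cube, she receives a proposal of the first type and none of the second. By (D2) the first hazard is at most $\beta^2A+o(1)$, and the second is at least $\Lambda-o(1)$, where
\begin{gather*}
A=\frac1N\#\{i:\xi_i\in J_1,\ u_i\le\sup J_2\},\\
\Lambda=\frac1N\sum_{i:\,\xi_i\le R}\bigl(\inf J_3-u_i\vee(-R)\bigr)_+(\xi_i-\sup J_4)_+ .
\end{gather*}
For the second bound we used (E), by which only $O(L)$ of the relevant men have $u_{ij}>-R$.

Fix $\eps>0$. By the Chernoff bound and monotonicity, w.o.p.\ for all $a,b\ge0$ at most $\beta N(ae^{-b}+\eps)$ of these women have first clock at most $a$ and second clock above $b$. So w.o.p., for all $s$, the view gives the cube mass at most
\begin{equation}\label{eq:cube}
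\beta^3Ae^{-\Lambda}+\beta\eps+o(1).
\end{equation}

Let the family of rational cubes and parameters $R,\eps$ grow slowly with $n$. We obtain an event of probability at least $1-n^{-11}$ on which all these bounds hold and all stable matchings are tame. Let $\nu$ be any limit of views of $M^+$ taken on this event, and let $F$ be its conditional distribution function of $u$ given $\xi$.

Pass to the limit in \eqref{eq:cube}, and let $\eps\to0$ and $R\to\infty$. This shows that $\nu$ has a bounded density. Lebesgue's differentiation theorem and \eqref{eq:Tnu} then show that this density is at most $F(\xi,u)\,\cT F(\eta,v)$ on $\cH$.

By \eqref{eq:dT}, the $\eta$-marginal of this upper bound has density $\int\partial_v\cT F\,dv\le1$. In view of (a), the bound is an equality. The density of $(\eta,v)$ is then $\partial_v\cT F$, so $G=\cT F$. The density of $(\xi,u)$ is $\partial_uF=F\cdot\cA G$, and $F(\xi,\infty)=1$, so $F=\cT G$. Thus $\nu$ is an equilibrium.

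By Proposition \ref{prop:unique} the equilibrium is unique. It is therefore translation invariant and symmetric in the sexes, so $F(\xi,u)=G(\xi,u)=\phi(\xi-u)$ for some $\phi$. The equation $F=\cT G$ becomes \eqref{eq:phi}. Conversely, let $\phi$ solve \eqref{eq:phi}. Then $\int_0^\infty y^2\phi<\infty$, since otherwise $\phi\equiv0$, which is not a solution. So $\phi$ is positive and nonincreasing, $\phi(-\infty)=1$, and $\phi(x)\le e^{-cx^3}$ for large $x$. It defines an equilibrium, and hence is unique.

We have shown that the views of $M^+$ converge to $\mu$ uniformly on our event. By symmetry the same holds for $M^-$. It remains to treat the other stable matchings.

Call a man \textbf{ambivalent} if he would form a couple of size at most $R$ with two women whose values to him differ by at most $\beta$. This happens independently for different men, with probability at most $C_R\beta$. So w.o.p.\ every unit interval contains at most $2C_R\beta N$ ambivalent men. We add these bounds to our event.

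Every man's value is at least as large in $M^+$ as in $M^-$, and the two views have the same limit. By (T3), the average difference over a unit interval therefore tends to $0$. So all but $CNe^{-R}+o(N)$ men in the interval have both couples of size at most $R$, with values differing by at most $\beta$. Unless he is ambivalent, such a man has the same partner in $M^+$ and $M^-$, and hence in every stable matching. Letting $\beta\to0$ and then $R\to\infty$ completes the proof.
\end{proof}

Call a configuration \textbf{regular} if it is tame and satisfies the conclusion of Theorem \ref{thm:local}. The proof shows that all stable matchings are regular with probability at least $1-n^{-10}$.

\section{Rotations in the middle}\label{sec:middle}

In this section we prove the following result. Let $R_n$ be the number of rotations that contain only middle women, and let $Y_n=\sum_{w\text{ middle}}(n_w-1)$.

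\begin{prop}\label{prop:middle}
We have $0<\sum_{k\ge2}k\alpha_k<\infty$, and the following hold.
\begin{enumerate}[(i)]
\item $\E R_n\le\bigl(\Theta\sum_{k\ge2}\alpha_k+o(1)\bigr)L$ and $\E Y_n\le\bigl(\Theta\sum_{k\ge2}k\alpha_k+o(1)\bigr)L$.
\item Fix $k\ge2$ and $\eps>0$. With probability tending to $1$, at least $(\Theta\alpha_k-\eps)L$ rotations of length $k$ containing only middle women are exposed at $M^+$.
\end{enumerate}
\end{prop}

We identify each woman with her couple, and begin by estimating one step of the chain. Suppose it steps from $z$ to $z'$, and let $a<u$ be the value of the woman of $z'$ to the man of $z$. The pair $(z',a)$ has density
\begin{equation}\label{eq:step}
\sigma(a)\,\frac{f(\eta',a)\,q(\xi,v')}{1-p(\eta',a)q(\xi,v')},\qquad\text{where}\quad
\sigma(a)=\prod_{z''\ne z}\frac{1-p(\eta'',a)q(\xi,v'')}{1-p(\eta'',u)q(\xi,v'')}\le1 .
\end{equation}
Call the step \textbf{long} if $a\le\xi-2h$ or if it goes to $\dagger$, and \textbf{short} otherwise. Let $I$ be the set of couples with $\eta\in[\ell/2,L-\ell/2]$.

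\begin{lemma}\label{lem:step}
Let $Z$ be tame and let $z$ be a couple with $\xi\ge5h$.
\begin{enumerate}[(i)]
\item The step from $z$ is long with probability at most $e^{-ch^3}$. Every step to a couple $z'$ has $\eta'\le\xi+h$ and $\xi'-\xi\le2\|z'\|$. A short step has $\eta'>\xi-2h$.
\item $K(z,z')\le Ch^2/N$, and $K(z,z')\le\frac CN(1+\|z'\|)^2\bigl(1+(\xi-\xi')_+\bigr)$.
\item $\sum_{z'\in I}K(z,z')e^{\|z'\|/2}\le C$.
\item If $Z$ is regular, then $NK(z,z')=Q(z,z')+o(1)$ for $z\neq z'$, uniformly on compact sets in the coordinates of any view from $[\ell/4,L-\ell/4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step requires $v'<\xi$. This gives $\eta'\le\xi+h$ by (T2), and also $\xi'-\xi\le\xi'-v'\le2\|z'\|$. A short step has $\eta'>a>\xi-2h$.

By \eqref{eq:count}, at least $Nh/3$ other couples have $\eta'>\xi-h$ and $\xi'\le\xi-h/2$. Independently and with probability at least $ch^2/N$, each of their women prefers the man of $z$ and has value in $(\xi-2h,\xi-h)$ to him. Since $u>\xi-h$, any such woman makes the step short. This proves (i). It also shows that long steps are negligible in the remaining claims.

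In a short step, $a$ ranges over an interval of length at most $3h$, and $v'>\xi-3h$. By (D1) and (D2) the density \eqref{eq:step} is then
\begin{equation}\label{eq:step2}
\frac{\theta(\xi/L)+o(1)}N\,\sigma(a)\,(\xi-v')_+\one[a<\eta'] .
\end{equation}
This gives the first bound in (ii). Put $H(a)=N^{-1}\sum_{\eta'>a}(\xi-v')_+$. For $\xi-2h\le a\le\xi-1$, \eqref{eq:count} gives
\[
H(a)\ge\frac1N\int_a^\xi\#\{z':\eta'>a,\ \xi'\le t\}\,dt\ge c(\xi-a)^2 .
\]
Since \eqref{eq:step2} has total mass at most $1$, we conclude that
\begin{equation}\label{eq:sigma}
\int_{\xi-2h}^{u\wedge\xi}\sigma(a)(1+\xi-a)^2\,da\le C .
\end{equation}
So the integral of $\sigma$ over $a<\eta'$ is at most $C+(\eta'-\xi)_+$. When $v'<\xi$ this is at most $C+\|z'\|$. Also $(\xi-v')_+\le(\xi-\xi')_++2\|z'\|$. This gives the second bound in (ii).

Next apply (T3) to each unit interval of values of $\eta'$, using $\xi-v'\le\|z'\|-(\eta'-\xi)$. We get
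\[
\frac1N\sum_{\eta'>a}(\xi-v')_+e^{\|z'\|/2}\le
\begin{cases}C(1+\xi-a)^2,&\xi-2h\le a\le\xi,\\ Ce^{-(a-\xi)/2},&a\ge\xi.\end{cases}
\]
With \eqref{eq:sigma} this proves (iii).

Finally, use the coordinates of a view. For bounded $a$ and $z$ we have $\log\sigma(a)=-\int_a^uH+o(1)$. By regularity, (T3) and \eqref{eq:Tnu}, $\sigma(a)$ converges to $\phi(\xi-a)/\phi(\xi-u)$. Now (iv) follows from \eqref{eq:step2}, with \eqref{eq:sigma} controlling the range of very negative $a$.
\end{proof}

By \eqref{eq:dT}, $Q(z,z')\mu(dz')$ has total mass $1$, so it defines a Markov chain. By Lemma \ref{lem:step}(iv), any fixed number of steps of the chain $K$ converge in law to those of this limit chain. The convergence is uniform over starting couples of bounded size. The next lemma is the central estimate of the section.

\begin{lemma}\label{lem:drift}
There are constants $0<\tau\le1/8$ and $\omega<1$ with the following property. If $Z$ is regular and $z_0,z_1,\dots$ is the chain $K$ started in $I$, then for all $k$
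\[
\E\bigl[e^{\tau(\xi_k-\xi_0)};\ z_0,\dots,z_k\in I\bigr]\le C\omega^k .
\]
\end{lemma}

\begin{proof}
We first show that $\xi-x/2$ has negative drift for the limit chain. Consider a step from $z_0$ to $z_1$. Let $d^*,x^*,y^*$ be the displacement and losses of the new pair, formed by the man of $z_0$ and the woman of $z_1$. By \eqref{eq:Q}, the vector $(d^*,x^*,y^*,d_1,x_1,y_1)$ has density $\phi(x^*)\phi(x_1)\phi(y_1)/\phi(x_0)$ on
\[
\{x^*>x_0,\quad -x^*<d^*<y^*<y_1,\quad -x_1<d_1<y_1\}.
\]
Given the four losses, $d^*$ and $d_1$ are uniform on their intervals. Since $\xi_1-\xi_0=d^*-d_1$, we obtain
\[
\E\Bigl[\xi_1-\frac{x_1}2\Bigr]-\Bigl(\xi_0-\frac{x_0}2\Bigr)=-\frac12\,\E\bigl[(x^*-x_0)+(y_1-y^*)\bigr]\le-\frac16\,\E[x^*+y_1].
\]
The inequality holds because, given $x^*$ and $y_1$, the variable $y^*$ has density proportional to $x^*+y^*$ on $(-x^*,y_1)$.

Now $x^*+y_1$ is positive, and $x^*>1$ with probability at least $\phi(1)$. Given $x^*$, the law of $y_1$ is the law of a woman's loss under $\mu$, reweighted by the nondecreasing function $(x^*+y_1)_+^2$. The mean loss under $\mu$ is positive, since $x+y>0$. Hence $\E[y_1\mid x^*]>0$, and the drift is at most $-\phi(1)/6$.

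Lemma \ref{lem:step}(iii) passes to the limit by Fatou's lemma, so $\E x_m\le C$ for $m\ge1$. Thus the limit chain satisfies
\begin{equation}\label{eq:limdrift}
\E[\xi_m-\xi_0]\le-cm+C+\|z_0\| .
\end{equation}

We return to the chain $K$, killed when it leaves $I$. Let $\Delta=(\xi_{m+1}-\xi_0)\vee(-A)$, and put $\Delta=-A$ if the chain is killed by time $m+1$. By Lemma \ref{lem:step}(i) and (iii), the upward steps have uniformly bounded exponential moments. In particular $\E e^{\Delta/4}\le C^{m+1}$.

Condition on $z_1$. If $\|z_1\|>R$, the next $m$ steps contribute at most $Cm$ to $\E\Delta$. If $\|z_1\|\le R$, they contribute at most $-cm+C_R$, provided $A=A(m,R)$ and $n$ are large. This follows from \eqref{eq:limdrift} and convergence in law, because killing only lowers $\Delta$. By Lemma \ref{lem:step}(iii), the first case has probability at most $Ce^{-R/2}$. Choosing $R$, then $m$, then $A$ large gives $\E\Delta\le-1$.

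Therefore $\E e^{\tau\Delta}\le1-\tau/2$ for a small constant $\tau$, uniformly over $z_0\in I$. Iterating this bound proves the lemma.
\end{proof}

Let $K_I$ be the restriction of $K$ to $I$. Summing the lemma over $k$ gives
\begin{equation}\label{eq:climb}
\P(\text{the chain reaches $\xi\ge\xi_0+t$ while staying in }I)\le Ce^{-\tau t}.
\end{equation}
Lemma \ref{lem:step}(i) and (ii) give $K(z',z)\le CN^{-1}e^{\|z\|/2}e^{\tau(\xi'-\xi)}$ for $z,z'\in I$. Applying this to the last step of a closed path gives
\begin{equation}\label{eq:return}
K_I^k(z,z)\le\frac CN\,e^{\|z\|/2}\omega^k .
\end{equation}
For fixed $k\ge2$ and uniformly over regular $Z$, we also have
\begin{equation}\label{eq:trace}
\sum_{z\text{ middle}}K_I^k(z,z)=(\Theta k\alpha_k+o(1))L .
\end{equation}
To see this, sum first over the $z$ with $\eta\in[s,s+1)$. Closed paths within a compact set of the view converge by Lemma \ref{lem:step}(iv). The others contribute little if the set is large. For $z$ of large size this follows from \eqref{eq:return} and (T3). For $z$ of bounded size it follows from tightness of the first $k-1$ steps and Lemma \ref{lem:step}(ii) and (iii). The interval thus contributes $\theta(s/L)^{1/3}k\alpha_k+o(1)$, and \eqref{eq:trace} is a Riemann sum.

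\begin{proof}[Proof of Proposition \ref{prop:middle}]
By \eqref{eq:return} and (T3), the local convergence just described gives $k\alpha_k\le C\omega^k$. Also $\alpha_2>0$, since $Q(z,z')>0$ whenever $\xi>v'$.

To prove (i), let $\chi(k)=1/k$ or $\chi(k)=1$, and fix $k_0$. Consider a woman $w$. All expectations below are restricted to the event that she is a middle woman. Irregular configurations contribute at most $n^{-9}$ to $\E\sum_{\rho\ni w}\chi(|\rho|)$. For regular ones we use \eqref{eq:g1}, and divide the excursions from $w$ into three kinds.

First, the excursion may visit the set $\{\eta<\ell/2\}$. Let $b$ be its last state there. The expected number of visits to $b$ is at most $\Gamma_w(b)$. By (T2), the state after $b$ has $\xi\le\ell/2+3h$, and the chain must then climb by $\ell/3$ within $I$. By \eqref{eq:climb} this has probability at most $n^{-10}$. By \eqref{eq:g3}, these excursions contribute at most $n\cdot n^2\cdot n^{-10}$.

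Second, the excursion may leave $I$ only at the top. Again it must first climb by $\ell/3$ within $I$. Since $\langle D_w\rangle\le n$, these excursions contribute at most $n^{-9}$.

Third, the excursion may stay in $I$. By Lemma \ref{lem:step}(ii), with probability $O(h^4/N^2)$ it has length at most $k_0$ and a self-intersection. So these excursions contribute to $e_w(\chi)$ at most
\[
\psi_w(Z)=\sum_{k\le k_0}\chi(k)K_I^k(w,w)+\sum_{k>k_0}K_I^k(w,w)+O(h^4/N^2).
\]
Put $\psi_w=0$ on irregular configurations. By \eqref{eq:g2},
\begin{equation}\label{eq:boot}
\E\sum_{\rho\ni w}\chi(|\rho|)\le\E\Bigl[\psi_w(Z(M^-))+\sum_{\rho\ni w}\psi_w(Z(M_\rho))\Bigr]+n^{-6}.
\end{equation}

By \eqref{eq:return} and (T2), $\psi_w\le n^{o(1)}/N$. Taking $\chi=1$ in \eqref{eq:boot} therefore gives $\E(n_w-1)\le n^{o(1)}/N$. So the terms involving $M_\rho$ add up to $n^{1+o(1)}/N^2=o(1)$ over all $w$. By \eqref{eq:return}, \eqref{eq:trace} and (T3), the terms involving $M^-$ add up to at most
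\[
\Bigl(\Theta\sum_{2\le k\le k_0}\chi(k)k\alpha_k+C\omega^{k_0}+o(1)\Bigr)L .
\]
Letting $k_0\to\infty$ proves (i).

To prove (ii), condition on the positions and on the whole run of the algorithm that produces $M^+$. A pair along which no proposal was made is conditioned only on $u_{ij}<u_i$, and these pairs are independent. So the choices $\pi(w)$ at $M^+$ are again independent.

Their law differs from \eqref{eq:step} in two ways. Women to whom the man has proposed are removed, which can only help the others. For the remaining women, the conditioning factor $1-pq$ at level $u$ becomes $1-p$. For short steps both factors are $1-O(h/L)$, and $\log\sigma$ is at most polylogarithmic in absolute value. So a short step along a pair with no proposal has at least $1-o(1)$ times its probability under $K$.

Suppose $Z(M^+)$ is regular, and count the $k$-cycles of middle couples whose sizes and mutual distances are at most $R$. By (E), only $O(nL)$ of the pairs that such cycles can use carried a proposal. The cycles using one have total weight $O(nL\cdot N^{k-2}\cdot N^{-k})=O(1)$ under $K$. Closed paths with a repeated couple have total weight $o(1)$. By the proof of \eqref{eq:trace}, the count has conditional mean at least $(\Theta\alpha_k-\eps/2)L$ when $R$ is large.

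Two distinct cycles are either independent or mutually exclusive. So the variance of the count is at most its mean, and Chebyshev's inequality gives (ii).
\end{proof}

\section{The two ends}\label{sec:ends}

Near the bottom of the market, losses are not bounded and we have no local limit. In this section we show that this region contributes only $o(L)$ to $\log S_n$. We also show that it contains order $N$ women with several stable partners. Let $B$ be the set of women who are not middle women, and recall that $T=L^{2/3}$.

\begin{prop}\label{prop:ends}
Let $Z$ be tame, with at most $L^{3/4}$ women having $v<-T$. Given any values of $\pi$ outside $B$, the expected number of cycles of $\pi$ meeting $B$ is at most $L^{9/10}$.
\end{prop}

\begin{proof}
At most $L^{3/4}$ cycles contain a woman with $v<-T$, so we ignore steps to such women. We will colour every other possible step out of $B$ red or blue, according to its endpoints and the two values of the new pair. Let $K'$ be the blue part of $K$. We claim that the expected number of remaining cycles meeting $B$ is at most
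\begin{equation}\label{eq:cost}
\E\,\#\{\text{red steps made}\}+(1+\log n)\sum_j\max_{w\in B}K'(w,j).
\end{equation}

The first term bounds the number of cycles with a red step. For the others, fix $j$ and $m$, and follow $\pi$ from $j$ until $m$ distinct women of $B$ have been met. The choice of the last of them has not been revealed. So it is a blue step to $j$ with probability at most $\max_wK'(w,j)$. A cycle with $m$ women in $B$ is found in this way from $m$ different starting points $j$. Summing $1/m$ over $m\le n$ proves the claim. We call \eqref{eq:cost} the cost, and bound it separately for each class of steps.

For steps from women with $\eta>L-\ell$, colour long steps red and short steps blue. By Lemma \ref{lem:step}, the cost is $O(\ell h^2\log n)$.

Now consider steps from the at most $2\ell N$ women with $\eta<\ell$. By (T2) their partners have $\xi\le2\ell$. So these steps end in the set $J$ of women with $\eta_j<3\ell$ and $v_j\ge-T$, and $|J|\le4\ell N$. For a step to $j$, let $a$ be her value to the man and let $t\in(-T,2\ell)$ be his value to her. Put
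\[
J(a,t)=\{j\in J: v_j<t,\ e(\eta_j)<a<\eta_j\}.
\]
Since $T=o(L)$, we have $q(\xi,v_j)\le1/2$ for $j\in J$. By \eqref{eq:step} and (D1), for $a<u$ and $t<\xi$ the density of $(j,a,t)$ is within constant factors of $N^{-1}\sigma(a)\one[j\in J(a,t)]$, the man's own partner being excluded. We draw two conclusions. The density is at most $C/N$. Given $(a,t)$, each $j$ has probability at most $C/|J(a,t)|$.

The numbers $\eta_j$ with $j\in J$ lie in $[0,3\ell]$. By (D1) the numbers $e(\eta_j)$ lie in another interval of length $O(\ell)$, far below $0$. If $a$ lies between these two intervals, then $J(a,t)=\{j\in J:v_j<t\}$. Colour such steps blue. The woman with the $k$th smallest $v_j$ is reached by one with probability at most $C/k$, so the cost is $O(\log^2n)$.

Otherwise, fix one of the two intervals and a power of two $k$. Consider the steps with $a$ in that interval and $k\le|J(a,t)|<2k$. For $j\in J$, let $A_j$ and $B_j$ be the lengths of the projections onto the $a$-axis and the $t$-axis of
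\[
\{(a,t): j\in J(a,t),\ |J(a,t)|<2k\}.
\]
For fixed $t$ the sets $J(a,t)$ are nested as $a$ varies in the interval. So those with fewer than $2k$ elements have a union with fewer than $2k$ elements. The same holds for fixed $a$. Integrating gives
\[
\sum_jA_j\le Ck\ell,\qquad\sum_jB_j\le CkT .
\]

Colouring the steps of this class into $j$ red costs at most $C\ell A_jB_j$. Colouring them blue costs at most $C\ell/k$. We choose the cheaper colour for each $j$, and use $\min(A_jB_j,1/k)\le\sqrt{A_jB_j/k}$. By the Cauchy-Schwarz inequality, the cost of the class is at most
\[
C\ell\min\Bigl(\sqrt{k\ell T},\ \frac{\ell N}k\Bigr)\le C\ell^2(NT)^{1/3}=C\ell^2L^{8/9}.
\]
There are $O(\log n)$ classes, so the total is less than $L^{9/10}$.
\end{proof}

\begin{prop}\label{prop:bottom}
With probability tending to $1$, at least $cN$ women with position in $[0,1]$ have more than one stable partner.
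\end{prop}

\begin{proof}
All statements in this proof hold with probability tending to $1$. Apply Lemma \ref{lem:clock} with one type for each woman, consisting of all proposals to her. Every clock is at most $2\log n$. The algorithm stops at the moment when the last woman $j$ receives her first proposal. Her hazard is thus at most $2\log n$, and it is at least $\sum_ip(\eta_j,u_i)$. By (D1), it follows that in $M^+$
\begin{equation}\label{eq:coupon}
\sum_i(-u_i)_+\le CL\log n .
\end{equation}
By symmetry, only $O(L\log n)=o(N)$ women have $v\le-1$ in $M^-$. It remains to show that $cN$ women with position in $[0,1]$ have $v\le-1$ in $M^+$.

For each such woman $j$, take the type consisting of proposals to her with $v_{ij}>-1$. Its hazard is at most
\[
\sum_{i:\,u_i<1}q(\xi_i,-1)\,\log\frac1{1-p(\eta_j,u_i\vee u_{ij})}.
\]
The men in this sum have $\xi_i\le h+1$ by (T2).

Fix a small $\eps$. By \eqref{eq:coupon}, only $O(\log n)$ men have $u_i<-\eps L$. The variables $-\log(1-p(\eta_j,u_{ij}))$ are standard exponentials, so all of them are at most $3\log n$. Hence these men contribute $o(1)$. The other men have $p\le1/2$, and they contribute at most
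\[
\frac CN\sum_{i:\,u_i<1}(\xi_i+1)\bigl(1+(-u_i)_+\bigr)\le C,
\]
by Lemma \ref{lem:tail} and \eqref{eq:coupon}. So all these hazards are bounded by a constant. At least $cN$ of the clocks exceed that constant, and the corresponding women have $v\le-1$ in $M^+$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

In this section we combine Propositions \ref{prop:middle}, \ref{prop:ends} and \ref{prop:bottom}. The constants in \eqref{eq:kappa} are positive and finite by Proposition \ref{prop:middle}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $\alpha=\sum_{k\ge2}\alpha_k$. Any subset of the rotations exposed at $M^+$ can be eliminated. So Proposition \ref{prop:middle}(ii) gives, for every $\eps>0$,
\[
\log S_n\ge(\Theta\alpha-\eps)L\log2
\]
with probability tending to $1$. The same proposition gives $R_n\ge(\Theta\alpha-\eps)L$ with probability tending to $1$. Together with the bound on $\E R_n$, this shows that $R_n/L\to\Theta\alpha$ in probability.

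For the upper bound, call a stable matching \textbf{good for women} if at most $L^{3/4}$ women have $v<-T$. Define good for men symmetrically. By Lemma \ref{lem:tame}, w.o.p.\ every stable matching is tame and is good for at least one sex. By symmetry it suffices to count those that are good for women.

Start from such a matching $M$, and eliminate exposed rotations that avoid $B$ until none is left. The result $M'$ is still good for women, and each of its exposed rotations meets $B$. The matching $M$ is determined by $M'$ and the set of rotations that were eliminated. So each $M'$ arises from at most $2^{R_n}$ matchings $M$.

By Lemma \ref{lem:few} and Proposition \ref{prop:ends}, the expected number of possible tame $M'$ is at most $2(n^2+1)^{2L^{9/10}}$. By Markov's inequality their number is $e^{o(L)}$ with probability tending to $1$. Hence $\log S_n\le(\Theta\alpha\log2+o(1))L$ in probability.
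\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $X_n$ be the number of middle women with more than one stable partner. Then $X_n\le Y_n$, so $\E X_n\le(\kappa'\Theta+o(1))L$ by Proposition \ref{prop:middle}(i). The rotations exposed at $M^+$ are disjoint, and every woman in one of them has a second stable partner. So by Proposition \ref{prop:middle}(ii), for every $\eps>0$ we have $X_n\ge(\kappa'\Theta-\eps)L$ with probability tending to $1$. The two bounds give $X_n/L\to\kappa'\Theta$ in probability.

By (T1) there are at most $3\ell N$ other women, which gives the upper bound on the total. The lower bound is Proposition \ref{prop:bottom}. The statements for the men follow by symmetry.
\end{proof}

\section{Conclusions and Open Problems}

Common values make stable partners almost always unique, while making the number of stable matchings superpolynomial. Several questions remain.
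\begin{itemize}
\item We expect $\log S_n$ to have Gaussian fluctuations of order $n^{1/6}$, and the factor $\log^2n$ in Theorem \ref{thm:core} to be unnecessary. We do not know a closed form for $\phi$ or $\kappa$.
\item Our proof uses that the private component has a positive density at its maximum. If it comes within $t$ of its maximum with probability of order $t^a$, the same heuristic predicts that $\log S_n$ has order $n^{1/(2a+1)}$. Unbounded private components, such as Gaussian ones, are not covered by our results.
\item When utility depends on geographic distance rather than on a common rating, the chain of Section \ref{sec:middle} has no evident drift. The identities of Section \ref{sec:chain} still hold, and it would be interesting to find the growth rate in that setting.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AC} I. Agarwal and R. Cole, \emph{Stable matching: choosing which proposals to make}, arXiv:2204.04162.
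\bibitem{AKL} I. Ashlagi, Y. Kanoria and J. D. Leshno, \emph{Unbalanced random matching markets: the stark effect of competition}, J. Polit. Econ. 125 (2017), 69--98.
\bibitem{BN} T. C. Brown and M. G. Nair, \emph{A simple proof of the multivariate random time change theorem for point processes}, J. Appl. Probab. 25 (1988), 210--214.
\bibitem{CM} B. Chin and M. Michelen, \emph{The random stable roommates problem typically has no solution}, arXiv:2601.07612.
\bibitem{GS} D. Gale and L. S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly 69 (1962), 9--15.
\bibitem{GMM} H. Gimbert, C. Mathieu and S. Mauras, \emph{Two-sided matching markets with correlated random preferences}, arXiv:1904.03890.
\bibitem{GI} D. Gusfield and R. W. Irving, \emph{The Stable Marriage Problem: Structure and Algorithms}, MIT Press, 1989.
\bibitem{HLM} C. Hoffman, A. Levy and E. Mossel, \emph{Stable matchings with correlated preferences}, arXiv:2312.14813.
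\bibitem{IM} N. Immorlica and M. Mahdian, \emph{Incentives in large random two-sided markets}, ACM Trans. Econ. Comput. 3 (2015).
\bibitem{IL} R. W. Irving and P. Leather, \emph{The complexity of counting stable marriages}, SIAM J. Comput. 15 (1986), 655--667.
\bibitem{KOW} A. R. Karlin, S. Oveis Gharan and R. Weber, \emph{A simply exponential upper bound on the maximum number of stable matchings}, Proc. STOC 2018.
\bibitem{KWY} K. Kawarabayashi, H. Wada and M. Yoneda, \emph{A sub-$3^n$ upper bound on the number of stable matchings}, arXiv:2611.06604.
\bibitem{Knuth} D. E. Knuth, \emph{Mariages stables}, Presses de l'Universit\'e de Montr\'eal, 1976.
\bibitem{KMP} D. E. Knuth, R. Motwani and B. Pittel, \emph{Stable husbands}, Random Structures Algorithms 1 (1990), 1--14.
\bibitem{Lee} S. Lee, \emph{Incentive compatibility of large centralized matching markets}, Rev. Econ. Stud. 84 (2017), 444--463.
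\bibitem{LP} C. Lennon and B. Pittel, \emph{On the likely number of solutions for the stable marriage problem}, Combin. Probab. Comput. 18 (2009), 371--421.
\bibitem{Meyer} P.-A. Meyer, \emph{D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight}, S\'eminaire de Probabilit\'es V, Lecture Notes in Math. 191, Springer, 1971, 191--195.
\bibitem{P89} B. Pittel, \emph{The average number of stable matchings}, SIAM J. Discrete Math. 2 (1989), 530--549.
\bibitem{RP} A. E. Roth and E. Peranson, \emph{The redesign of the matching market for American physicians}, Amer. Econ. Rev. 89 (1999), 748--780.
\bibitem{Wang} B. Wang, \emph{Random matching markets with correlated preferences}, arXiv:2603.24526.
\bibitem{Wilson} D. B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proc. STOC 1996, 296--303.
\end{thebibliography}

\end{document}
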